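\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Positive-definiteness in the generalised Gaussian $\beta$-ensemble,\\ uniformly in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that all eigenvalues are positive in the Gaussian $\beta$-ensemble weighted by $|\det|^\lambda$. The formula is explicit, holds for every $\beta>0$, and is uniform over the whole range $-1<\lambda<\infty$. It contains the theorem of Dea\~no and Simm, in which $\beta=2$ and $\lambda$ is fixed. The main step is a uniform Fisher--Hartwig formula for the real moments of the absolute determinant of the Gaussian $\beta$-ensemble.
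\end{abstract}

\section{Introduction and main results}

For $\beta>0$ and $\lambda>-1$, the \emph{generalised Gaussian $\beta$-ensemble} is the probability measure on $\mathbb R^N$ with partition function
\begin{equation}\label{Z}
Z_N(\lambda)=\int_{\mathbb R^N}\prod_{j=1}^N|x_j|^\lambda e^{-\beta x_j^2/2}\prod_{i<j}|x_i-x_j|^\beta\,dx .
\end{equation}
Let $Z_N^+(\lambda)$ be the same integral over $(0,\infty)^N$. We study
\[
P_N(\lambda)=Z_N^+(\lambda)/Z_N(\lambda).
\]
For $\beta=1,2,4$ this is the probability that a real, complex or quaternion Hermitian matrix with density proportional to $|\det M|^\lambda e^{-c\operatorname{Tr}M^2}$ is positive definite, for any $c>0$. The case $\beta=2$ is the generalised GUE.

For $\lambda=0$, the leading term $\log P_N\sim-\frac{\beta\log3}{4}N^2$ is due to Dean and Majumdar \cite{DM}. The lower order terms were found in \cite{BEMN} by loop equations, a method made rigorous in \cite{BG1}. Dea\~no and Simm \cite{DS} expanded $\log P_N(\lambda)$ with error $O(1/N)$ for $\beta=2$ and fixed $\lambda$. Their result now also follows from the general Hankel determinant asymptotics of Charlier and Gharakhloo \cite{CG}, which are uniform for $\lambda$ in compact sets; see also \cite{MC}. When $\lambda$ is proportional to $N$, the leading order was studied by Bouali \cite{Bo} and the denominator at $\beta=2$ in \cite{AMM}. In that regime the general theory of \cite{BG1,BG2} describes the form of the expansion.

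For general $\beta$ the difficulty lies in the denominator. The ratio $Z_N(\lambda)/Z_N(0)$ is a moment of the absolute determinant of the Gaussian $\beta$-ensemble, with a Fisher--Hartwig singularity in the bulk. It is known exactly for $\beta=2$ \cite{MN}. For general $\beta$, its asymptotics were obtained for positive even integers $\lambda$ by Desrosiers and Liu \cite{DL}. Shen and Forrester \cite{SF} added an error bound and conjectured that the formula extends to non-integer exponents. The corresponding conjecture of Forrester and Frankel \cite{FF} on the circle was recently proved for real exponents in \cite{CMNN}, and the Gaussian characteristic polynomial is described in distribution in \cite{LP}. We know of no earlier result for real exponents on the line at general $\beta$, nor of one that is uniform as growing $\lambda$ splits the spectrum in two.

Our purpose is to remove the restrictions on $\beta$ and on $\lambda$ together. Put
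\[
\theta=\frac\beta2,\qquad \nu=\frac\lambda\theta,\qquad \gamma=1-\frac1\theta,\qquad \chi=\frac{\theta\gamma^2-1}{12}.
\]
Let $g$ be the unique function on $(-1,\infty)$ such that $g(x+\theta)-g(x)=\log\Gamma(1+x)$ and
\begin{equation}\label{g}
g(x)=\frac{x^2}{2\theta}\Big(\log x-\frac32\Big)-\frac\gamma2x(\log x-1)+\frac{x}{2\theta}\log2\pi+\chi\log x+O(1/x),\qquad x\to\infty .
\end{equation}
It exists by Stirling's formula, and $e^{-g}$ is a normalised Barnes double gamma function. For $\beta=2$ one has $g(x)=\log G(1+x)-\zeta'(-1)$, with $G$ the Barnes function. For $\lambda>0$, let $K$ and $K'$ be the complete elliptic integrals of the first kind with parameters (squared moduli) $m$ and $1-m$, and define
\begin{equation}\label{Theta}
m=\frac{\nu}{N+\nu},\qquad \tau=\frac K{K'},\qquad q=e^{-\pi/\tau},\qquad
\Theta=\frac{\sum_{n\in\mathbb Z}(-1)^{nN}q^{2n^2/\beta}}{\sum_{n\in\mathbb Z}q^{n^2}} .
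\end{equation}
For $\lambda\le0$ put $\Theta=1$. Finally, let $u,v>0$ solve
\[
2u(u+2v)=N+\nu,\qquad 2v(2u+v)=N,
\]
and set $r=2\sqrt{u^2+uv+v^2}$ and $s=u+v+r/2$.

\begin{theorem}\label{main}
Fix $\beta>0$. Then
\begin{equation}\label{mainf}
\log P_N(\lambda)=\theta\mathcal A+(\theta-1)\mathcal B+\mathcal C+\frac\nu2\log2\pi+g(0)-2g(\lambda/2)-\log\Theta+\varepsilon_N(\lambda),
\end{equation}
where
\begin{align*}
\mathcal A&=\frac{(N+\nu)^2}4\log\frac u{u+2v}+\frac{N^2}4\log\frac v{2u+v}+\frac{\nu^2}4\log\big(\theta(u+v)^2\big)-\frac{3\nu^2}8,\\
\mathcal B&=\frac N2\log\frac{s^2}{u(2u+v)}+\frac\nu2\log\frac{e\,s^2}{\theta u(u+v)(s-v)^2},\\
\mathcal C&=\theta\gamma^2\log\frac{s-v}r+\chi\log\frac{\theta(N+\nu)^2\,r(u+v)}{N(u+2v)(2u+v)}.
\end{align*}
As $N\to\infty$, the error has the following properties:
\begin{enumerate}
\item[(i)] $\sup_{\lambda>-1}|\varepsilon_N(\lambda)|\to0$;
\item[(ii)] $\varepsilon_N(\lambda)=O(\lambda^{-1}\log^3\lambda+N^{-1}\log^4N)$, uniformly in $\lambda\ge2$;
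\item[(iii)] if $\beta=2$, then $\varepsilon_N(\lambda)=O(1/N)$, uniformly in $\lambda>-1$.
\end{enumerate}
\end{theorem}

No relation between $\lambda$ and $N$ is assumed. The factor $\Theta$ depends on the parity of $N$ and tends to $1$ when $\lambda=o(N)$. For bounded $\lambda$ the formula simplifies.

\begin{corollary}\label{cor}
Uniformly for $\lambda$ in bounded subsets of $(-1,\infty)$,
\begin{align*}
\log P_N(\lambda)={}&-\frac{\beta\log3}4N^2+\Big[(\theta-1)\log\Big(1+\frac2{\sqrt3}\Big)-\frac{\lambda\log3}2\Big]N
+\frac{\lambda^2}{2\beta}\log\frac{\beta N}9-\frac{\gamma\lambda}2\log\frac{\beta N}{3(2+\sqrt3)}\\
&+\chi\log\frac{2\beta N}{3\sqrt3}+\theta\gamma^2\log\frac{3+\sqrt3}6+\frac\lambda\beta\log2\pi+g(0)-2g(\lambda/2)+o(1).
\end{align*}
For $\beta=2$ the error is $O(1/N)$.
\end{corollary}

For $\beta=2$ this is \cite[Theorem 1.1]{DS}, after the duplication formula for $G$. The denominator is given by the next theorem, in which
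\[
\cM(\lambda)=2g(\lambda/2)-g(\lambda)-g(0).
\]

\begin{theorem}\label{det}
Fix $\beta>0$. With an error $\varepsilon'_N(\lambda)$ that also satisfies (i)--(iii),
\begin{equation}\label{detf}
\begin{split}
\log\frac{Z_N(\lambda)}{Z_N(0)}={}&\frac\theta4\Big[(N+\nu)^2\log\frac{N+\nu}2-N^2\log\frac N2\Big]-\frac34N\lambda+\frac{\lambda^2}{4\theta}\Big(\log4\theta-\frac32\Big)\\
&-\frac{\gamma\lambda}2\log2+\cM(\lambda)-\chi\log\Big(1+\frac\nu N\Big)+\log\Theta+\varepsilon'_N(\lambda).
\end{split}
\end{equation}
\end{theorem}

For fixed $\lambda$, this proves the leading asymptotics conjectured in \cite{SF}, at the centre of the spectrum, for every real $\lambda>-1$ and every $\beta>0$. We do not obtain a rate of convergence when $\lambda$ is bounded and $\beta\ne2$. The rate $O(N^{-\min(1,2/\beta)})$ is known for positive even $\lambda$ \cite{SF}.

The proof has three parts.
\begin{enumerate}
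\item We deform $Z_N^+$ into a Laguerre--Selberg integral, in the spirit of \cite{BI,DS}. The derivative along the deformation is read off from a loop equation at one point of the negative axis.
\item For bounded $\lambda$, we localise the singularity $|x|^\lambda$ to the microscopic scale. There we compare with the circular ensemble through the common $\mathrm{Sine}_\beta$ limit.
\item For large $\lambda$, we fix the number of positive eigenvalues, integrate from $\lambda=\infty$, and sum over that number. Fixing filling fractions to obtain a theta function goes back to \cite{BDE,BG2}. Here the estimates must remain valid as the two cuts merge.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

Constants $C,c>0$ and implied constants depend only on $\beta$, unless stated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Notation introduced within Sections \ref{sec3}--\ref{sec5} is local to each section.

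Insert the factor $\prod_je^{-2\theta\alpha x_j}$, $\alpha\ge0$, into \eqref{Z}, and restrict the measure to any union of orthants. For $z$ outside the range of the particles put
\begin{gather*}
W(z)=\sum_j\frac1{z-x_j},\qquad T=\sum_jx_j,\qquad D_z=\sum_j\frac{x_j}{z-x_j}\,\partial_j,\\
\cP(z)=zW^2+(\nu-2\alpha z-2z^2)W+2N(z+\alpha)+2T .
\end{gather*}

\begin{lemma}[Loop equation]
If $F$ is smooth, and $F$ and its gradient have polynomial growth, then
\begin{equation}\label{loop}
\E\big[F\,(\cP(z)+\gamma zW'(z))\big]=-\theta^{-1}\E[D_zF].
\end{equation}
\end{lemma}

\begin{proof}
Integrate by parts with the vector field $\xi(x)=x/(z-x)$. There are no boundary terms, because $\xi(0)=0$ and $\lambda>-1$. Then use
\[
\sum_j\xi'(x_j)=-zW',\qquad \sum_{i\ne j}\frac{\xi(x_i)-\xi(x_j)}{x_i-x_j}=z(W^2+W').\qedhere
\]
\end{proof}

To describe the numerator, extend $u,v,r,s$ to $\alpha\ge0$ by
\begin{equation}\label{par}
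\begin{gathered}
a=\alpha+2u+2v,\qquad 2u(a-u)=N+\nu,\qquad 2v(a-v)=N,\\
y=\alpha+u+v,\qquad r=\sqrt{a^2-4uv},\qquad s=(a+r)/2 .
\end{gathered}
\end{equation}
The map $(u,v)\mapsto(N+\nu,N)$ from the open quadrant to itself is proper and has Jacobian $4r^2>0$. It is therefore a diffeomorphism, and $u,v$ are well defined once $N+\nu>0$. Set
\begin{align*}
F_0&=\frac{\nu^2}2\log y-\frac{N^2}2\log(a-v)-\frac{(N+\nu)^2}2\log(a-u)+uv\big[4a(u+v)-2(u+v)^2+3uv\big],\\
F_1&=(N+\nu)\log\big(s\sqrt{a-u}\big)-\nu\log\big((s-v)\sqrt y\big)-\frac N2\log(a-v)+\Big[\frac{uv}s\Big(\frac{uv}s-2y\Big)-uv-v^2\Big],\\
F_2&=\log\frac{s-v}r-F_3,\qquad\quad F_3=-\frac1{12}\log\frac{ry}{(a-u)(a-v)} .
\end{align*}
The following three propositions are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\begin{proposition}\label{num}
Uniformly in $\lambda>-1$, with the $F_i$ evaluated at $\alpha=0$,
\begin{align*}
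\log\frac{Z_N^+(\lambda)}{Z_N(0)}={}&g(\lambda+N\theta)-g(\lambda)-\frac N2\log2\pi-\Big(\frac{\theta N^2}2+\lambda N-\frac{(\theta-1)N}2\Big)\log2\theta\\
&+\theta F_0+(\theta-1)F_1+\theta\gamma^2F_2+F_3+O(1/N).
\end{align*}
\end{proposition}

\begin{proposition}\label{bdd}
For each $\Lambda>0$, uniformly in $-1<\lambda\le\Lambda$,
\[
\log\frac{Z_N(\lambda)}{Z_N(0)}=\frac{\lambda N}2\Big(\log\frac N2-1\Big)+\frac{\lambda^2}{4\theta}\log(2N\theta)-\frac{\gamma\lambda}2\log2+\cM(\lambda)+o(1).
\]
\end{proposition}

\begin{proposition}\label{large}
If $\lambda$ and $N$ exceed a constant depending on $\beta$, then \eqref{detf} holds with $\varepsilon_N'(\lambda)=O(\lambda^{-1}\log^3\lambda+N^{-1}\log^4N)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{det}]
For bounded $\lambda$ we have $\Theta\to1$, and Taylor expansion reduces \eqref{detf} to Proposition \ref{bdd}. Use that proposition for $\lambda\le\Lambda$ and Proposition \ref{large} for $\lambda>\Lambda$. Letting $N\to\infty$ and then $\Lambda\to\infty$ gives (i), and (ii) follows. Part (iii) is Lemma \ref{beta2}.
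\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
At $\alpha=0$ we have $y=u+v$, $a=2y$ and $\nu=2(u^2-v^2)$. The last term of $F_0$ then equals $\frac38[(N+\nu)^2+N^2-\nu^2]$, and the last term of $F_1$ equals $-N/2$. Expand $g(\lambda+N\theta)$ in Proposition \ref{num} by \eqref{g} and subtract \eqref{detf}. The terms $g(\lambda)$ cancel, and the rest is \eqref{mainf} with $\varepsilon_N=-\varepsilon_N'+O(1/N)$.

For the corollary, insert
\[
u=\sqrt{N/6}\,\Big(1+\frac\nu N+O(N^{-2})\Big),\qquad v=\sqrt{N/6}\,\Big(1-\frac\nu{2N}+O(N^{-2})\Big)
\]
into $\mathcal B$, $\mathcal C$ and
\[
\partial_\nu\mathcal A=\frac{N+\nu}2\log\frac u{u+2v}+\frac\nu2\log\frac{\theta(u+v)^2}{e}.
\]
When $\beta=2$ and $\lambda$ is bounded, $\Theta=1+O(1/N)$.
\end{proof}

\section{Expansion of the numerator}\label{sec3}

We work on $(0,\infty)^N$, with partition function $Z^+(\alpha)$, and assume $N\ge4/\theta$. By \eqref{par}, $\nu=2y(u-v)$ and $N=2v(y+u)$. Since $\nu\geq-N/4$, it follows that $u\ge v/2$, and hence
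\begin{equation}\label{ysize}
N\le\tfrac{16}9y^2,\qquad y\asymp\alpha+\sqrt{N+\nu}.
\end{equation}

\subsection{The spectral curve}

Define $\zeta(z)\sim1/z$ by $z=(1+u\zeta)(1+v\zeta)/\zeta$, and put
\[
w=2uv\zeta+\frac{2yv\zeta}{1+v\zeta},\qquad \sigma=2zw+\nu-2\alpha z-2z^2=-2(z+y)(\zeta^{-1}-uv\zeta).
\]
The functions $\zeta$ and $\zeta/(1+v\zeta)$ are the Stieltjes transforms of a semicircle law and a Marchenko--Pastur law on $[0,\infty)$. So $w$ is the Stieltjes transform of a positive measure on $[0,\infty)$ with mass $N$ and first moment $\bar T=2uva$. The function $w+\nu/z$ is obtained from $w$ by exchanging $u$ and $v$, so it too comes from a positive measure on $[0,\infty)$.

Since $\sigma^2$ is a polynomial with $\sigma(0)^2=\nu^2$, the function $zw^2+(\nu-2\alpha z-2z^2)w$ is a polynomial. Its expansion at infinity identifies it as $-2N(z+\alpha)-2\bar T$. With $\delta=W-w$ we obtain
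\begin{equation}\label{P3}
\cP=\sigma\delta+z\delta^2+2(T-\bar T)=z\,h\,\delta+2(T-\bar T),\qquad h=W+w+\frac\nu z-2\alpha-2z .
\end{equation}
Let $z_0=-y$, which is a zero of $\sigma$, and let $\eta=\sqrt N/y^2$.

\begin{lemma}\label{ap3}
We have $\big\|\sup_{|z-z_0|\le0.9y}|\delta(z)|\big\|_4\le C\eta$.
\end{lemma}

\begin{proof}
For $|z-z_0|\le0.95y$ we have $|zW'|\le C\sqrt N$, $|\partial_j\cP|\le C$ and $|x_j/(z-x_j)|\le1$. Take $F=\overline{\cP}|\cP|^2$ in \eqref{loop}, following the moment method of \cite{BMP}. This gives
\[
\E|\cP|^4\le C\sqrt N\,\E|\cP|^3+CN\,\E|\cP|^2,
\]
so $\|\cP(z)\|_4\le C\sqrt N$. By Cauchy's formula, $\|\sup_{|z-z_0|\le0.9y}|\cP'|\|_4\le C\sqrt N/y$.

The function $h+2\alpha+2z$ is the Stieltjes transform of a positive measure on $[0,\infty)$. Therefore
\[
\Re\frac{h(z)-h(z')}{z-z'}\le-2\qquad(\Re z<0,\ z'<0).
\]
Also $|h(z_0)|=|\delta(z_0)|\le N/y$. By \eqref{ysize}, $h$ has a real zero $z_*$ with $|z_*-z_0|\le\frac89y$, and $|h(z)|\ge2|z-z_*|$. Now \eqref{P3} gives $\delta(z)=(\cP(z)-\cP(z_*))/(zh(z))$, and the bound follows.
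\end{proof}

\subsection{Proof of Proposition \ref{num}}

Put $\cE=z\delta^2+\gamma z\delta'$. By Lemma \ref{ap3}, $\|\cE\|_2\le C\eta$ for $|z-z_0|\le y/2$. The loop equation reads
\begin{equation}\label{loop3}
\E\big[F\,(\sigma\delta+2(T-\bar T)+\gamma zw'+\cE)\big]=-\theta^{-1}\E[D_zF].
\end{equation}
Subtract its value at $z_0$, which eliminates $T$, and divide by $\sigma$. On the circle $|z-z_0|=y/2$ we have $|\sigma|\asymp y^2$, and the resulting estimates extend inside by the maximum principle. The choice $F=1$ gives
\[
\E\delta=\gamma\omega+O(\eta/y^2),\qquad
\omega=-\frac{zw'(z)-z_0w'(z_0)}{\sigma(z)}=\partial_z\log\frac{1+v\zeta}{(1+uv\zeta/s)\sqrt{1-uv\zeta^2}} .
\]
Here $\zeta(z_0)=-1/s$ and $z_0w'(z_0)=2v-2uv/s$. The last expression for $\omega$ is the partial fraction decomposition of $\omega\,dz$ in the variable $\zeta$.

Next take $F=W(z')-\E W(z')$ at $z'=z_0$. We have
\begin{equation}\label{DW}
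D_zW(z')=\partial_{z'}\frac{zW(z)-z'W(z')}{z-z'},
\end{equation}
and replacing $W$ by $w$ here costs $O(\eta/y)$ in expectation. Also $\E|F\cE|\le C\eta^2\le C\eta/y$. Since $zw-\sigma/2$ is a quadratic polynomial, letting $z\to z_0$ gives
\[
\Var W(z_0)=-\frac{\sigma'''(z_0)}{12\,\theta\,\sigma'(z_0)}+O(\eta/y^3)=\frac{uv}{\theta r^4}+O(\eta/y^3).
\]
Finally use \eqref{loop3} with $F=1$ and $z=z_0$. As $\partial_\alpha\log Z^+=-2\theta\,\E T$, we find
\begin{equation}\label{dalpha}
\partial_\alpha\log Z^+=-4\theta uva+(\theta-1)\Big(2v-\frac{2uv}s\Big)+\theta\gamma^2z_0(\omega^2+\omega')(z_0)-\frac{yuv}{r^4}+O\Big(\frac{\sqrt N}{y^4}\Big).
\end{equation}
With $X=uv/(sr)$ and $Y=v/(s-v)$, the formula for $\omega$ gives
\[
(\omega^2+\omega')(z_0)=r^{-2}(11X^2+5X-6XY-2Y).
\]
Differentiating \eqref{par} in $\alpha$ gives
\[
\frac{\dot u}u=-\frac{a-2v}{r^2},\quad \frac{\dot v}v=-\frac{a-2u}{r^2},\quad \frac{\dot y}y=\frac a{r^2},\quad \dot a=\frac{2ay}{r^2}-1,\quad \frac{\dot s}s=\frac{y(3a-r)}{r^3}-\frac1r .
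\]
Substituting these, we obtain
\[
\dot F_0=-4uva,\qquad \dot F_1=2v-\frac{2uv}s,\qquad \dot F_2=z_0(\omega^2+\omega')(z_0),\qquad \dot F_3=-\frac{yuv}{r^4}.
\]
These are identities between rational functions of $u,v,s$, because $a=s+uv/s$ and $r=s-uv/s$.

Integrate \eqref{dalpha} over $0\le\alpha<\infty$. By \eqref{ysize}, the error integrates to $O(1/N)$. As $\alpha\to\infty$ we have $u,v=O(1/\alpha)$, so the four functions
\[
F_0+N(N+\nu)\log\alpha,\qquad F_1-N\log\alpha,\qquad F_2,\qquad F_3
\]
tend to zero. By scaling and dominated convergence, $(2\theta\alpha)^{\theta N(N+\nu)-(\theta-1)N}Z^+(\alpha)$ tends to the Laguerre--Selberg integral in \eqref{selberg}. Dividing by $Z_N(0)$ completes the proof.\qed

\section{The denominator for bounded $\lambda$}\label{sec4}

In this section $-1<\lambda\le\Lambda$, $N$ is large, and constants may depend on $\Lambda$. We treat two ensembles together. Ensemble (G) is \eqref{Z} with exponent $0$. Ensemble (C) is the circular $\beta$-ensemble, with angles $x_j\in[-\pi,\pi)$ and density proportional to $\prod_{i<j}|e^{ix_i}-e^{ix_j}|^\beta$. We use the following notation.
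\[
\begin{array}{c|c|c|c|c|c}
&\xi_z(x)&W(z)&w,\ \tilde w&S(y)&\rho(y)\\\hline
\text{(G)}&1/(z-x)&\sum_j\xi_z(x_j)&z\mp\sqrt{z^2-2N}&y&\sqrt{y^2+2N}\\
\text{(C)}&\frac12\cot\frac{z-x}2+\frac i2&\sum_j\xi_z(x_j)-\frac{iN}2&\mp\frac{iN}2&\sinh y&\frac N2
\end{array}
\]
For $\Im z=y>0$ we have $\Im W<0$, $|\xi_z|\le1/S$ and $\sum_j|\xi_z'(x_j)|=|\Im W|/S$. Also $\tilde w(iy)-w(iy)=2i\rho$. With $\delta=W-w$, integration by parts gives in both ensembles
\begin{equation}\label{loop4}
\E\big[F\,(\delta\,(W-\tilde w)+\gamma W')\big]=-\theta^{-1}\E\sum_j\xi_z(x_j)\partial_jF .
\end{equation}
The localised singularity is $e^{\lambda X(y)}$, where
\[
X(y)=\int_0^y\Im W(iy')\,dy'=
\begin{cases}\sum_j\log|x_j/(x_j+iy)|&\text{in (G)},\\[2pt] \sum_j\log\big|\sin\frac{x_j}2\big/\sin\frac{x_j+iy}2\big|&\text{in (C)}.\end{cases}
\]

\subsection{The microscopic scale}

The first lemma is the local law of \cite{BMP}, whose proof is short in these two cases.

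\begin{lemma}\label{local}
For $p\ge1$, $y=\Im z>0$ and $|\Re z|\le y$, we have $\|\delta(z)\|_p\le C\sqrt p/S(y)$. Consequently,
\[
Y(y)=S(y)\big(|\delta(iy)|+\min(y,1)\,|\delta'(iy)|\big)\quad\text{satisfies}\quad\|Y(y)\|_p\le C\sqrt p .
\]
\end{lemma}

\begin{proof}
We have $|W-\tilde w|\ge|\Im W|+\Im\tilde w$ and $|w-\tilde w|\le3\Im\tilde w$, so $|\delta|\le4|W-\tilde w|$. For even $p$, take $F=\bar\delta|\delta|^{p-2}/(W-\tilde w)$ in \eqref{loop4}. This gives
\[
\E|\delta|^p\le CS^{-1}\E|\delta|^{p-1}+CpS^{-2}\E|\delta|^{p-2},
\]
and the first bound follows. The second follows from Cauchy's formula.
\end{proof}

Let $y_1=1/\rho(0)$ and $t_j=x_j/y_1$. In both ensembles, the point process $\{t_j\}$ converges in law, for the vague topology, to the stationary $\mathrm{Sine}_\beta$ process of intensity $1/\pi$. This is proved in \cite{VV1} for (G) and in \cite{KS} for (C), and the two limits are identified in \cite{Na,VV2}.

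Let $J=[-2,2]$ and let $n$ be the number of $t_j$ in $J$. Let $\cF$ be generated by the set of indices of these points and the positions of all the other points. Let $\cQ$ be the supremum of $1+y_1|\Im W(iy_1)|$ over the positions of the points in $J$. This supremum changes the quantity by at most a bounded factor. Thus $\cQ$ is $\cF$-measurable, and
\[
\cQ\ge1+\sum_j(1+t_j^2)^{-1},\qquad n\le5\cQ,\qquad \|\cQ\|_p\le C\sqrt p .
\]

\begin{lemma}\label{micro}
Fix $\ell\ge1$ and put $X=X(\ell y_1)$. As $N\to\infty$, $(1+\lambda)\E e^{\lambda X}$ converges uniformly on $(-1,\Lambda]$. The limit is bounded away from $0$ and $\infty$, and is the same in (G) and (C). Moreover, there are random variables $\Psi_\lambda\ge0$ with
\[
\E[\Psi_\lambda\mid\cF]=(1+\lambda)\E[e^{\lambda X}\mid\cF],\qquad \big\|\sup\nolimits_\lambda\Psi_\lambda\big\|_{1+\theta}\le C_\ell .
\]
\end{lemma}

\begin{proof}
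Constants here may depend on $\ell$. Write $e^X=\prod_j\varphi(t_j)$. Then $\varphi\le1$, $\varphi(t)\asymp|t|$ on $[-1,1]$, and $\prod_{|t_j|\ge1}\varphi(t_j)^{-1}\le e^{C\cQ}$.

\emph{One-particle densities.} Given the other points and given that $t_j\in J$, the density $f_j$ of $t_j$ is proportional to $|\pi_j|^\beta e^{h_j}$. Here $\pi_j$ is the monic polynomial whose zeros are the other points in $[-3,3]$. Its degree is at most $C\cQ$, and
\begin{equation}\label{hj}
|h_j''|\le C\cQ\ \text{ on }J,\qquad |h_j'(0)|\le C\cQ+\beta y_1|\delta(iy_1)| .
\end{equation}
Let $|t|\le1$. On one of the two intervals of length $\cQ^{-1/2}$ with endpoint $t$, we have $h_j\ge h_j(t)-C$. Markov's inequality states that $\sup|\pi'|\le2(\deg\pi)^2\sup|\pi|/l$ on an interval of length $l$. It shows that $|\pi_j|\ge|\pi_j(t)|/2$ on a subinterval of length $c\cQ^{-5/2}$. The same argument applies to $\pi_j$ with the factor vanishing at $t_i$ removed, and that factor is at least $c\cQ^{-5/2}$ on half of the subinterval. Since $\int_Jf_j=1$, we obtain, with $A=C\cQ^C$,
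\begin{equation}\label{fj}
f_j(t)\le A,\qquad f_j(t)\le A|t-t_i|^\beta\qquad(|t|\le1,\ i\ne j).
\end{equation}

\emph{Resampling the point nearest to $0$.} Put $d_j=\min(1,\min_{i\ne j}|t_i|)$ and
\[
\Psi_\lambda=(1+\lambda)e^{\lambda X}\mathbf 1_{\{\min_i|t_i|\ge1\}}+\sum_{j:\,t_j\in J}\ \prod_{i\ne j}\varphi(t_i)^\lambda\cdot(1+\lambda)\int_{-d_j}^{d_j}\varphi^\lambda f_j\,dt .
\]
This has the required conditional expectation. By \eqref{fj},
\[
\sup_\lambda\Psi_\lambda\le CAe^{C\cQ}\Big(1+\sum_{j:\,t_j\in J}d_j^\beta\prod_{i\ne j,\ |t_i|<1}|t_i|^{-1}\Big).
\]
If the last product is not empty, let $l$ be the index with $|t_l|=d_j$. The $(1+\theta)$th power of the $j$th summand is then at most
\[
|t_l|^{\theta-1}\mathbf 1_{\{|t_l|<1\}}\prod_{i\ne j,l}\Big(1+|t_i|^{-1-\theta}\mathbf 1_{\{|t_l|\le|t_i|<1\}}\Big).
\]
Conditionally on $\cF$, integrate out the $t_i\in J$ one at a time, and $t_l$ last. Since $|t_i-t_l|\le2|t_i|$ in the relevant range, \eqref{fj} shows that each integration costs a factor at most $CA$. Summing over $j$ and $l$ gives
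\[
\E\big[\sup\nolimits_\lambda\Psi_\lambda^{1+\theta}\mid\cF\big]\le\exp\big(C\cQ\log(2\cQ)\big).
\]
The right side has bounded mean, because $\cQ$ is sub-Gaussian.

\emph{Convergence.} By Lemma \ref{local}, the points with $|t_j|>B$ contribute $O(1/B)$ to $\E|X|$. The $\mathrm{Sine}_\beta$ process almost surely has no point at $0$. Hence $X$ converges in law to the same limit in both ensembles. We have just shown that $\E e^{\lambda'X}\le C/(1+\lambda')$ for every $\lambda'\in(-1,\Lambda]$, and $X\le0$. So $e^{\lambda X}$ is uniformly integrable, and $\E\Psi_\lambda$ converges for each $\lambda$.

The variables $\cQ$, $y_1|\delta(iy_1)|$ and $1/\min_i|t_i|$ are tight. On an event where they are bounded, \eqref{hj} shows that the $f_j$ are uniformly H\"older continuous and that $f_j(0)\ge c$. On such an event, $\lambda\mapsto\Psi_\lambda$ is uniformly equicontinuous on $(-1,\Lambda]$, and it is bounded below if $n\ge1$. The probability of $n\geq1$ stays bounded below. Together with the $L^{1+\theta}$ bound, this shows that $\E\Psi_\lambda$ is equicontinuous and bounded below, uniformly in large $N$.
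\end{proof}

\subsection{Removing the localisation}

Let $\E_y$ denote expectation after reweighting by $e^{\lambda X(y)}$, and put $L=\log(2y/y_1)$.

\begin{lemma}\label{tilt}
For $y\ge y_1$ we have $\E_y\,Y(y)^2\le CL^2$.
\end{lemma}

\begin{proof}
Up to a deterministic constant, $X(y)=X(y_1)+U$ with $U=\int_{y_1}^y\Im\delta(iy')\,dy'$. Lemma \ref{local} gives $\|U\|_p\le C\sqrt p\,L$. Moving the points within $J$ changes $U$ and $Y=Y(y)$ by at most $Cn$. Let $U_*,Y_*$ be their values when these points are all placed at $0$. They are $\cF$-measurable and obey the same moment bounds. Lemma \ref{micro} with $\ell=1$ gives, for $B>0$,
\[
\E_y\big[Y^2\mathbf 1_{\{Y>B\}}\big]\le\frac{\E\big[\Psi_\lambda e^{\lambda U_*+Cn}(Y_*+Cn)^2\mathbf 1_{\{Y_*+Cn>B\}}\big]}{\E\big[\Psi_\lambda e^{\lambda U_*-Cn}\big]} .
\]
By H\"older's inequality, the numerator is at most $e^{CL^2-cB^2}$. By Jensen's inequality for the weight $\Psi_\lambda/\E\Psi_\lambda$, the denominator is at least $e^{-CL}$. Take $B$ to be a large multiple of $L$.
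\end{proof}

\begin{proof}[Proof of Proposition \ref{bdd}]
Put $\mathcal G(y)=\log\E e^{\lambda X(y)}$, so that $\mathcal G'(y)=\lambda\,\E_y\Im W(iy)$. Take the real part of \eqref{loop4} with $z=iy$ and $F=e^{\lambda X(y)}$. This is permitted because the vector field $\Re\xi_{iy}$ vanishes at the singularity $x=0$. In both ensembles,
\[
\sum_j\Re\xi_{iy}(x_j)\,\partial_jX(y)=-\tfrac12\big(\Re W'-S^{-1}\Im W\big).
\]
Hence
\[
2\rho\,\E_y\Im\delta=\E_y\Big[\Big(\frac\nu2-\gamma\Big)\Re W'-\frac{\nu}{2S}\Im W-\Re\delta^2\Big].
\]
By Lemma \ref{tilt}, up to an error $O\big(L^2/(\rho S\min(y,1))\big)$,
\[
\mathcal G'(y)=-\lambda(\rho-y)-\frac{\gamma\lambda(\rho-y)}{2\rho^2}+\frac{\lambda\nu N}{2y\rho^2}\ \text{ in (G)},\qquad
\mathcal G'(y)=-\frac{\lambda N}2+\frac{\lambda\nu}{4\sinh y}\ \text{ in (C)}.
\]
The integral of the error over $y\ge\ell y_1$ is $O(\ell^{-1}\log^22\ell)+o(1)$.

As $y\to\infty$, $\mathcal G(y)+\lambda N\log y$ tends to $\log(Z_N(\lambda)/Z_N(0))$ in (G). In (C), $\mathcal G(y)+\lambda Ny/2$ tends to $\log M_N$, where $M_N=\E\prod_j|1-e^{ix_j}|^\lambda$. Integrating, we obtain with the same error
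\begin{align*}
\log\frac{Z_N(\lambda)}{Z_N(0)}&=\mathcal G_{\rm G}(\ell y_1)+\lambda\ell+\frac{\lambda^2}{4\theta}\log\frac{2N}\ell+\frac{\lambda N}2\Big(\log\frac N2-1\Big)-\frac{\gamma\lambda}2\log2,\\
\log M_N&=\mathcal G_{\rm C}(\ell y_1)+\lambda\ell+\frac{\lambda^2}{4\theta}\log\frac N\ell .
\end{align*}
By Lemma \ref{micro}, the difference of the two $\mathcal G$ terms tends to zero uniformly in $\lambda$. Subtract, let $N\to\infty$ and then $\ell\to\infty$, and use \eqref{morris}.
\end{proof}

\section{The denominator for large $\lambda$}\label{sec5}

Now $\alpha=0$. For $k\equiv N\pmod2$, let $Z_{N,k}$ be the part of \eqref{Z} on which $\sum_j\operatorname{sgn}x_j=k$, and let $\E$ be the corresponding conditional expectation. Put
\[
b=\sqrt{N+\nu},\qquad\kappa=\kappa(\nu)=1+|k|/K',
\]
and note that $K'\asymp\log(2+N/\nu)$. Define
\[
R(z)=\sqrt{(\nu-2z^2)^2-8Nz^2},\qquad R(0)=\nu,\qquad w=\frac{R-\nu+2z^2}{2z},\qquad\delta=W-w .
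\]
Then $\cP=R\delta+z\delta^2+2T$. The function $w$ is the Stieltjes transform of an even measure $\mu$ of mass $N$. The image of $\mu$ under $x\mapsto x^2$ is the Marchenko--Pastur distribution with edges $(b\pm\sqrt N)^2/2$, whose logarithmic moment gives
\begin{equation}\label{Phi}
\int\log|x|\,d\mu=\Phi'(\nu),\qquad \Phi(\nu)=\frac14\Big[b^4\log\frac{b^2}2-\nu^2\log\frac\nu2-N^2\log\frac N2\Big]-\frac34N\nu .
\end{equation}

We work in the sector $\Sigma=\{|\Re z|\le\Im z\}$, and write $y=|z|$ and $\rho=R(iy)$. In $\Sigma$ we have $|z-x|^2\asymp x^2+y^2$ for real $x$, and $|R(z)|\asymp\rho\asymp\nu+by+y^2$. In particular,
\begin{equation}\label{ints}
y\le\frac{C\rho}b,\qquad \int_0^\infty\frac{dy}{\rho^p}\le\frac{C_p\,\nu^{1-p}}b\quad(p>1),\qquad I:=\int_0^\infty\frac{dy}\rho=\frac{K'}{\sqrt2\,b}.
\end{equation}
The constraint on the signs enters through the identity
\begin{equation}\label{period}
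\int_0^\infty\Re\delta(iy)\,dy=-\frac{\pi k}2 .
\end{equation}

\subsection{A fixed number of positive eigenvalues}

\begin{lemma}\label{ap5}
There are $\nu_0,\epsilon_0>0$ with the following property. If $\nu\ge\nu_0$ and $\kappa(\nu')\le\epsilon_0\nu'$ for all $\nu'\ge\nu$, then in $\Sigma$
\[
|\E\delta|\le C\kappa b/\rho,\qquad\|W-\E W\|_4\le Cb/\sqrt{\nu\rho}.
\]
\end{lemma}

\begin{proof}
The set of ordered configurations with the given signs is convex. On it, the Hessian of minus the log-density dominates $\operatorname{diag}(\lambda/x_j^2)$. The Brascamp--Lieb inequality \cite{BL} therefore gives
\[
\Var F\le\lambda^{-1}\E\sum_jx_j^2|\partial_jF|^2
\]
for symmetric $F$. Let $Q=\sum_j(x_j^2+y^2)^{-1}$ and $\bar Q=\E Q$. Taking $F=Q$ shows that $\|Q\|_2\le2\bar Q$ for $\lambda\ge8$. Taking $F=W(z)$, and then $F=|W-\E W|^2$, gives
\begin{equation}\label{BLW}
\|W-\E W\|_4^2\le C\bar Q/\nu .
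\end{equation}

Put $d=\E\delta$, $t=2\E T$ and $V=R+zd$. The loop equation with $F=1$ gives
\begin{equation}\label{mean}
Vd=-t+O(y\bar Q).
\end{equation}
Each term of $V/z=\E W+w+\nu/z-2z$ has negative imaginary part. Moreover $\rho=\nu+2y^2+2y^2Q_0$, where $Q_0=\int(x^2+y^2)^{-1}d\mu\le4N/\rho$. Hence $|V|\ge c\rho$, and $|d|\le C(|t|+y\bar Q)/\rho$.

Suppose that $|t|\le\epsilon b\nu$, for a small constant $\epsilon$. At $z=iy$ we have $\Im d=y(Q_0-\bar Q)$ and $|\Im V|\le y|d|$. Dividing \eqref{mean} by $V$ and taking imaginary parts gives
\[
\bar Q\le\frac{4N}\rho+\frac{C|t|(|t|+y\bar Q)}{\rho^3}+\frac{C\bar Q}\rho\le\frac{Cb^2}\rho+\frac{C\bar Q}\nu .
\]
For $\nu_0$ large, it follows that
\begin{equation}\label{Qd}
\bar Q\le Cb^2/\rho,\qquad y\bar Q\le Cb,\qquad |d|\le C(|t|+b)/\rho .
\end{equation}
For small $\epsilon$ and large $\nu_0$, this yields $|zd|\le\rho/2$. So $\Re(1/V)\ge c/\rho$ on the imaginary axis. Inserting \eqref{mean} into \eqref{period} gives $|t|I\le C(|k|+bI)$, that is, $|t|\le C_1b\kappa$.

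Take $\epsilon_0=\epsilon/(2C_1)$. We have shown that, at every $\nu'\ge\nu$, the bound $|t|\le\epsilon b\nu'$ implies $|t|\le\epsilon b\nu'/2$. By scaling, $\E\sum x_j^2=[N(1+\lambda)+\theta N(N-1)]/(2\theta)$, so $|t|\le CNb$. The bound thus holds for all large $\nu'$, and by continuity it holds down to $\nu'=\nu$. The lemma now follows from \eqref{BLW} and \eqref{Qd}.
\end{proof}

\begin{lemma}\label{deriv}
Under the hypotheses of Lemma \ref{ap5},
\[
\partial_\nu\log Z_{N,k}=\partial_\nu\Big[\theta\Phi+\frac{\theta\gamma^2}{12}\log m-\frac{\theta\pi\tau k^2}4+f(m)\Big]+O(\kappa^3/\nu^2).
\]
Here $f$ is a function on $(0,1)$ that does not depend on $\beta$, $N$ or $k$, and $f(1^-)=0$.
\end{lemma}

\begin{proof}
Let $\cE=z\delta^2+\gamma z\delta'$. Lemma \ref{ap5}, Cauchy's formula and \eqref{ints} give $\|\cE\|_2\le C\kappa^2b/\nu$ in a narrower sector. For a function $\phi$ on the imaginary axis, define the average
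\[
\langle\phi\rangle=\frac1{2I}\int_{-\infty}^\infty\frac{\phi(iy)}{R(iy)}\,dy .
\]
Then $\langle R\delta\rangle=-\pi k/(2I)$ by \eqref{period}, and $\langle zw'\rangle=0$ by parity. Subtracting from \eqref{loop} its average eliminates $T$:
\begin{equation}\label{loop5}
\E\Big[F\Big(R\delta+\frac{\pi k}{2I}+\gamma zw'+\cE-\langle\cE\rangle\Big)\Big]=-\theta^{-1}\E\big[D_zF-\langle D_\bullet F\rangle\big].
\end{equation}
With $F=1$ and $\omega=-zw'/R$, we get
\begin{equation}\label{d1}
d:=\E\delta=\gamma\omega-\frac{\pi k}{2IR}+O\Big(\frac{\kappa^2b}{\nu\rho}\Big).
\end{equation}
Each of the two main terms is $O(\kappa b/\rho)$.

Next let $z'=iy$ and $H(z,z')=\int x(z-x)^{-1}(z'-x)^{-2}d\mu(x)$. By \eqref{DW} and $|d|\le C\kappa b/\nu$,
\[
\E D_zW(z')=H(z,z')+O\big(\kappa b/(\nu y)\big)\qquad\text{uniformly in }z\in i\mathbb R .
\]
For $z$ near $z'$ this uses Cauchy's formula. Taking $F=W(z')-\E W(z')$ and $z=z'$ in \eqref{loop5} gives
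\begin{equation}\label{v1}
\E(W-\E W)^2=-\frac{H(z,z)-\langle H(\bullet,z)\rangle}{\theta\rho}+O\Big(\frac{\kappa^2b^2}{(\nu\rho)^{3/2}}+\frac{\kappa b}{\nu\rho y}\Big).
\end{equation}

By \eqref{Phi} and the imaginary part of \eqref{loop} with $F=1$,
\[
\E\sum_j\log|x_j|-\Phi'=\int_0^\infty\Im d(iy)\,dy=-\int_0^\infty\frac y\rho\Re\big[\gamma w'+d^2+\gamma d'+\E(W-\E W)^2\big]dy .
\]
Insert \eqref{d1}, its derivative, and \eqref{v1}. The error in the integrand is at most
\[
C\kappa^3b\big(\nu^{-1}\rho^{-2}+(\nu\rho)^{-3/2}\big),
\]
which integrates to $O(\kappa^3/\nu^2)$. On the imaginary axis $\omega$ and $R'$ are imaginary, so the terms linear in $k$ vanish. Thus
\[
\E\sum_j\log|x_j|=\Phi'+\gamma\ell_1+\gamma^2\ell_2+\frac{\ell_3}\theta-\frac{\pi^2k^2}{4I^2}\int_0^\infty\frac{y\,dy}{\rho^3}+O(\kappa^3/\nu^2),
\]
where
\[
\ell_1=\int_0^\infty\Im\omega\,dy,\quad \ell_2=-\int_0^\infty\frac y\rho(\omega^2+\omega')\,dy,\quad \ell_3=\int_0^\infty\frac y{\rho^2}\Re\big[H(iy,iy)-\langle H(\bullet,iy)\rangle\big]dy .
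\]

To evaluate these integrals, put $\eta=2y+\nu/y$, $\xi=2y-\nu/y$ and
\[
\psi=\rho/y=\sqrt{\eta^2+8N}=\sqrt{\xi^2+8b^2}.
\]
Then $\omega(iy)=i\eta_y(\eta-\psi)/(2\psi^2)$. Since $\eta\to\infty$ at both ends of the range, $\ell_1=0$. Also $\eta_y=\xi/y$ and $dy/y^2=(1-\xi/\eta)\,d\xi/(2\nu)$. An integration by parts in $\ell_2$ then gives
\[
\ell_2=2N\int_0^\infty\frac{\eta_y^2}{\psi^5}\,dy=\frac N\nu\int_{\mathbb R}\frac{\xi^2\,d\xi}{\psi^5}=\frac{N}{12\nu b^2}=\frac{\partial_\nu\log m}{12},\qquad\int_0^\infty\frac{y\,dy}{\rho^3}=\frac1{8\nu b^2}.
\]
Legendre's relation gives $\partial_\nu\tau=\pi/(4\nu K'^2)$, so the term in $k^2$ equals $-\frac\pi4k^2\partial_\nu\tau$.

Finally, $\ell_3$ depends only on $(N,\nu)$ and is homogeneous of degree $-1$. Since $|H(\bullet,iy)|\le Q_0\le4N/\rho$, we have $|\ell_3|\le CN/(\nu b^2)$. So $f=-\int_\nu^\infty\ell_3\,d\nu'$ converges and depends only on $m$. The lemma follows from $\partial_\nu\log Z_{N,k}=\theta\,\E\sum_j\log|x_j|$.
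\end{proof}

\subsection{Summation}

Large values of $k$ are controlled by the following lemma.

\begin{lemma}\label{logc}
We have $Z_{N,k-2}Z_{N,k+2}\le Z_{N,k}^2$.
\end{lemma}

\begin{proof}
We use the four functions theorem \cite{AD,KR}. It states that, for a $\sigma$-finite product measure on a product of totally ordered spaces, nonnegative functions with $f_1(x)f_2(x')\le f_3(x\wedge x')f_4(x\vee x')$ satisfy $\int f_1\int f_2\le\int f_3\int f_4$.

Give each factor of $[-\infty,\infty]^{N+1}$ the measure $|x|^\lambda e^{-\theta x^2}dx+\delta_{-\infty}+\delta_{\infty}$. Define $f_j^\pm$ to vanish except on strictly increasing sequences consisting of $\pm\infty$ and $N$ finite entries, exactly $j$ of which are negative. On these sequences let $f_j^\pm$ be the $\beta$th power of the Vandermonde product of the finite entries. Then $\int f_j^\pm=Z_{N,N-2j}/N!$.

For finite increasing sequences $x,x'$ and $i<l$,
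\[
(x_l-x_i)(x_l'-x_i')\le\big(x_l\wedge x_l'-x_i\wedge x_i'\big)\big(x_l\vee x_l'-x_i\vee x_i'\big).
\]
Multiply over $i<l$ with $\pm B$ in place of $\pm\infty$, divide by $B^{2N}$, and let $B\to\infty$. Counting negative entries, we obtain
\[
f^-_{j-1}(x)f^+_{j+1}(x')\le f_j^-(x\wedge x')f_j^+(x\vee x').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $M=\log\min(\nu,N)$, which is large, and suppose that $|k|\le MK'$. For $\nu'\ge\nu$ we have $\kappa(\nu')\le CM(1+\log(\nu'/\nu))$, so Lemma \ref{deriv} applies on $[\nu,\infty)$. Integrate it, taking the constant of integration from Lemma \ref{infty}:
\begin{equation}\label{Zk}
\log\frac{Z_{N,k}}{Z_N(0)}=\theta\Phi+\frac{\theta\gamma^2}{12}\log m+f(m)-\frac{\theta\pi\tau k^2}4+\chi\log\frac{N\theta}4+\frac{\log\theta}2-g(0)+O(\epsilon_*),
\end{equation}
where $\epsilon_*=\nu^{-1}\log^3\nu+N^{-1}\log^4N$.

Let $k_0$ and $k_1$ be the smallest and largest integers in $[0,MK']$ with the parity of $N$. Since $\tau K'=K\ge\pi/2$, \eqref{Zk} gives $Z_{N,k_1}\le e^{-cM^2K'}Z_{N,k_0}$. By Lemma \ref{logc}, $Z_{N,k+2}\le e^{-cM}Z_{N,k}$ for $k\ge k_1$. Together with the symmetry $k\mapsto-k$, this shows that the terms with $|k|>k_1$ form a fraction $O(e^{-cM^2})=O(\epsilon_*)$ of $Z_N(\lambda)$. The same holds for the tail of the Gaussian series
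\[
\sum_{k\equiv N\ (2)}e^{-\theta\pi\tau k^2/4}=(\theta\tau)^{-1/2}\sum_{n\in\mathbb Z}(-1)^{nN}q^{n^2/\theta},
\]
where the equality is Poisson summation. Summing \eqref{Zk} over $k$ therefore gives
\begin{equation}\label{sum}
\log\frac{Z_N(\lambda)}{Z_N(0)}=\theta\Phi+\chi\log\frac{mN\theta}4-g(0)+\log\Theta+f_*(m)+O(\epsilon_*).
\end{equation}
Here $f_*=f+\frac1{12}\log m-\frac12\log\tau+\log\sum_nq^{n^2}$ does not depend on $\beta$ or $N$. By \eqref{g},
\[
\cM(\lambda)=-\frac{\lambda^2}{4\theta}\Big(\log2\lambda-\frac32\Big)+\frac{\gamma\lambda}2\log2+\chi\log\frac\lambda4-g(0)+O(1/\lambda).
\]
So \eqref{sum} is exactly \eqref{detf} with $\varepsilon_N'=f_*(m)+O(\epsilon_*)$. Now take $\beta=2$ and let $N\to\infty$ with $m$ fixed. Lemma \ref{beta2} forces $f_*(m)=0$, and this value applies to every $\beta$.
\end{proof}

\appendix
\section{Exactly solvable partition functions}

Let $T_N=\prod_{j=1}^N\Gamma(1+j\theta)/\Gamma(1+\theta)$. The Laguerre--Selberg and Mehta integrals \cite[Chapter 4]{Fo} are
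\begin{equation}\label{selberg}
\begin{gathered}
\int_{(0,\infty)^N}\prod_jx_j^\lambda e^{-x_j}\prod_{i<j}|x_i-x_j|^\beta dx=T_N\,e^{g(\lambda+N\theta)-g(\lambda)},\\
Z_N(0)=(2\theta)^{-(N+\theta N(N-1))/2}(2\pi)^{N/2}T_N .
\end{gathered}
\end{equation}
The Morris integral \cite[Chapter 4]{Fo} and \eqref{g} give, uniformly for bounded $\lambda>-1$,
\begin{equation}\label{morris}
\log M_N=\sum_{j=0}^{N-1}\log\frac{\Gamma(1+j\theta)\Gamma(1+\lambda+j\theta)}{\Gamma(1+\lambda/2+j\theta)^2}=\cM(\lambda)+\frac{\lambda^2}{4\theta}\log(N\theta)+O(1/N).
\end{equation}

\begin{lemma}\label{infty}
For $|k|\le N/2$,
\[
\lim_{\nu\to\infty}\Big[\log\frac{Z_{N,k}}{Z_N(0)}-\theta\Phi+\frac{\theta\pi\tau k^2}4\Big]=\chi\log\frac{N\theta}4+\frac{\log\theta}2-g(0)+O\Big(\frac{1+k^2}N\Big).
\]
\end{lemma}

\begin{proof}
Put $N_\pm=(N\pm k)/2$. Laplace's method at the points $\pm\sqrt{\nu/2}$ gives, as $\nu\to\infty$,
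\[
\frac{Z_{N,k}}{N!}\sim\Big(\frac\nu{2e}\Big)^{\lambda N/2}(2\nu)^{\theta N_+N_-}\prod_\pm2^{-(N_\pm+\theta N_\pm(N_\pm-1))/2}\,\frac{Z_{N_\pm}(0)}{N_\pm!}.
\]
By \eqref{selberg}, \eqref{g} and Stirling's formula, for a constant $c_\beta$,
\[
\log\frac{Z_n(0)}{n!}=\frac{\theta n^2}2\Big(\log\frac n2-\frac32\Big)+\frac{\theta-1}2n\log n+c_\beta n+\chi\log(n\theta)+\frac{\log\theta}2-g(0)+O(1/n).
\]
Apply this with $n=N_+,N_-,N$, expanding about $N_\pm=N/2$. Then $\log(Z_{N,k}/Z_N(0))$ equals the right side of the lemma plus
\[
\frac{\lambda N}2\Big(\log\frac\nu2-1\Big)+\frac{\theta N^2}4\Big(\log\frac\nu N+\frac32\Big)-\frac{\theta k^2}4\log\frac{16\nu}N+o(1).
\]
The first two terms are $\theta\Phi+o(1)$, and $\pi\tau=\log(16\nu/N)+o(1)$.
\end{proof}

\begin{lemma}\label{beta2}
For $\beta=2$, formula \eqref{detf} holds with error $O(1/N)$, uniformly in $\lambda>-1$.
\end{lemma}

\begin{proof}
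The formula of Mehta and Normand \cite{MN}, reproved in \cite[Appendix A]{DS}, is
\[
\frac{Z_N(\lambda)}{Z_N(0)}=\prod_{j=1}^N\frac{\Gamma(\frac{\lambda+1}2+\lfloor j/2\rfloor)}{\Gamma(\frac12+\lfloor j/2\rfloor)} .
\]
Let $E_0(x)=\log[G(x+\frac12)G(x+\frac32)]$ and $E_1(x)=2\log G(x+1)$. With $i\in\{0,1\}$ the parity of $N$, the logarithm of the product is
\[
E_i\Big(\frac{N+\lambda}2\Big)-E_i\Big(\frac N2\Big)-E_0\Big(\frac\lambda2\Big)+E_0(0).
\]
The asymptotic expansion and the duplication formula of $G$ give
\begin{gather*}
E_i(x)=x^2\Big(\log x-\frac32\Big)+x\log2\pi+\frac{1-3i}{12}\log x+2\zeta'(-1)+O(1/x),\\
E_0(0)-E_0(\lambda/2)=\cM(\lambda)+\frac{\lambda^2}2\log2-\frac\lambda2\log2\pi .
\end{gather*}
This is \eqref{detf} with $\Theta$ replaced by $(1+\lambda/N)^{-i/4}$. For $\lambda>0$ the two agree, by Jacobi's identity $\vartheta_4/\vartheta_3=(1-m)^{1/4}$. For $\lambda\le0$ they differ by $O(1/N)$.
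\end{proof}

\end{document}
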